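# Generating Series of Non-Idempotent Typings and Strong Normalization in the λμ-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesner and Vial showed that an object of the λμ-calculus is strongly normalizing exactly when it is typable in their system $\mathcal S_{\lambda\mu}$ of non-idempotent intersection and union types, and that the size of any derivation bounds the length of every reduction sequence. We give a short, self-contained proof of this theorem. We collect the typings of an object into a formal series, on which both substitution and replacement act by substitution of indeterminates. This single identity yields both directions of the theorem, and the bound is obtained without any analysis of maximal reduction sequences.

## 1. Introduction

Parigot's λμ-calculus [Par92] gives computational content to classical natural deduction. It has two meta-operations. A β-step *substitutes* an argument for a variable, whereas a μ-step performs a *replacement*, which hands the argument to every subterm carrying a given name. A type-theoretic account of termination has to control both.

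**From derivations …** Non-idempotent intersection types [Gar94, dC18] record how often each resource is used, so that derivations measure evaluation. Kesner and Vial [KV17, KV20a] extended them to λμ. Their main result [KV20a, Theorem 6.4] states that system $\mathcal S_{\lambda\mu}$ characterizes strong normalization, and that derivation size bounds reduction length.

Their proof transforms individual derivations. It uses four lemmas (substitution, replacement and their converses), each an induction in which subderivations and assignments are split and reassembled. Since subject reduction fails for erasing steps, it also needs a λμ version of the fundamental lemma of maximality [RSSX99], and separate constructions for erasing redexes.

**… to series.** We consider all the derivations of an object at once. The assignments and the weight of a derivation form a monomial, and the monomials obtained for a given object and type form a series. Splitting and reassembling derivations then amounts to distributivity.

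**Related works.** Reading terms as power series, and substitution as their composition, goes back to Girard [Gir88]. It underlies the weighted relational models [LMMP13]; see [DFP26] for a recent use. Viewing replacement as the substitution of a stack for a name is familiar from [SR98, CH00]. Intersection and union types for λμ appear in [Lau04], an idempotent characterization of strong normalization in [BBdL13], and a Taylor expansion in [Bar22]. Exact bounds, for other type systems, are given in [KV20b].

Our treatment of erasure adapts that of Bernadet and Graham-Lengrand [BGL13] for the λ-calculus: they allow weakening in the abstraction rule, count application rules, and let assignments shrink under reduction. Kesner and Vial also remark that weakening would restore subject reduction [KV17; KV20a, §6.2]. The use of arities to pay for μ-steps is theirs, and the induction in our Lemma 5.2 is the standard one, which they also follow.

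**Contributions.** We prove the full theorem, for the original system and the original size (Theorem 5.3). The proof rests on two observations.

- Replacement, like substitution, is a homomorphism of series, weights included. One short induction (Lemma 4.1) therefore does the work of the four lemmas above.
- This induction does not depend on the side conditions of the binders. It thus applies both to $\mathcal S_{\lambda\mu}$, where we construct typings, and to a larger system in which *every* reduction step lowers the weight.

No result of the cited works is used in the proof.

## 2. The λμ-Calculus

This section recalls the calculus, with the notation of [KV20a].

### 2.1. Syntax

A **symbol** $s$ is a variable $x,y,\dots$ or a name $\alpha,\beta,\dots$. An **object** $o$ is a term or a command:

$$\textbf{(terms)}\quad t,u,v ::= x \mid \lambda x.t \mid tu \mid \mu\alpha.c \qquad\qquad \textbf{(commands)}\quad c ::= [\alpha]t .$$

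Objects are taken up to renaming of the symbols bound by $\lambda$ and $\mu$. We write $o\{x/u\}$ for capture-avoiding **substitution**. The capture-avoiding **replacement** $o\{\alpha/\!/u\}$ commutes with all constructors, except that

$$([\alpha]t)\{\alpha/\!/u\} = [\alpha]\,(t\{\alpha/\!/u\})\,u .$$

### 2.2. Operational Semantics

Reduction $\to$ is the closure under all contexts of the rules

$$(\lambda x.t)u \mapsto t\{x/u\}, \qquad\qquad (\mu\alpha.c)u \mapsto \mu\alpha.c\{\alpha/\!/u\},$$

where $x$ and $\alpha$ are chosen not free in the **argument** $u$.

We write $o\in\mathcal{SN}$ if no infinite reduction sequence starts at $o$. Reduction is finitely branching, so by König's lemma the sequences starting at such an $o$ have a maximal length, denoted $\eta(o)$.

## 3. Quantitative Type Systems for the λμ-Calculus

We present $\mathcal S_{\lambda\mu}$ together with an auxiliary system $\mathcal W_{\lambda\mu}$ (Sections 3.1 and 3.2), and then write their rules as equations (Section 3.3).

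### 3.1. Types

Let $a$ range over base types and $K$ over finite sets. Both kinds of brackets below denote multisets.

$$\begin{array}{lrcl}
\textbf{(types)} & \sigma &::=& a \mid I\Rightarrow U\\
\textbf{(union types)} & U,V &::=& \langle\sigma_k\rangle_{k\in K}\quad (K\neq\emptyset)\\
\textbf{(intersection types)} & I,J &::=& [U_k]_{k\in K}\\
\textbf{(blind types)} & \xi &::=& a \mid [\,]\Rightarrow\langle\xi\rangle\\
\textbf{(object types)} & A,B &::=& U \mid \#
\end{array}$$

Union types are non-empty, as intended in [KV20a] (see Section 5.2). The letter $W$ denotes a possibly empty multiset of types, and $F,G$ denote possibly empty multisets of *arrow* types. Multiset sum is written $\wedge$ for intersections and $\vee$ for unions. Multiset inclusion is written $\subseteq$.

The **arity** is defined by $\mathrm{ar}(a)=0$, $\mathrm{ar}(I\Rightarrow U)=1+\mathrm{ar}(U)$ and $\mathrm{ar}(\langle\sigma_k\rangle_{k\in K})=\sum_k\mathrm{ar}(\sigma_k)$. The **target** of $F=\langle I_k\Rightarrow U_k\rangle_{k\in K}$ is $\mathrm{tg}(F)=\bigvee_k U_k$, which is empty only if $F$ is. With $|F|=|K|$, we have

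$$\mathrm{ar}(F)=|F|+\mathrm{ar}(\mathrm{tg}(F)). \tag{1}$$

Finally, $I^*$ stands for $I$ if $I\ne[\,]$, and for an arbitrarily chosen singleton $[U]$ otherwise.

### 3.2. Systems $\mathcal S_{\lambda\mu}$ and $\mathcal W_{\lambda\mu}$

An assignment $\Gamma$ maps variables to intersection types, and an assignment $\Delta$ maps names to multisets of types. In both, all but finitely many values are empty. Assignments are added pointwise, and $\Gamma\setminus x$ and $\Delta\setminus\alpha$ reset one value to the empty multiset. The rules are:

$$\frac{}{x:[U]\vdash x:U\mid\emptyset}\,(\mathsf{ax})
\qquad
\frac{\Gamma\vdash t:U\mid\Delta\qquad \Gamma(x)\lhd I}{\Gamma\setminus x\vdash\lambda x.t:\langle I\Rightarrow U\rangle\mid\Delta}\,(\Rightarrow_{\mathsf i})$$

$$\frac{\Gamma\vdash t:U\mid\Delta}{\Gamma\vdash[\alpha]t:\#\mid\Delta\vee(\alpha:U)}\,(\#_{\mathsf i})
\qquad
\frac{\Gamma\vdash c:\#\mid\Delta\qquad\Delta(\alpha)\lhd U}{\Gamma\vdash\mu\alpha.c:U\mid\Delta\setminus\alpha}\,(\#_{\mathsf e})$$

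$$\frac{(\Gamma_k\vdash u:U_k\mid\Delta_k)_{k\in K}}{\bigwedge_k\Gamma_k\Vdash u:[U_k]_{k\in K}\mid\bigvee_k\Delta_k}\,(\wedge)$$

$$\frac{\Gamma\vdash t:\langle I_k\Rightarrow U_k\rangle_{k\in K}\mid\Delta\qquad\Gamma'\Vdash u:\bigwedge_k I_k^*\mid\Delta'}{\Gamma\wedge\Gamma'\vdash tu:\bigvee_k U_k\mid\Delta\vee\Delta'}\,(\Rightarrow_{\mathsf e*})$$

The two systems differ only in the relation $\lhd$ used at the binders.

- In **system $\mathcal S_{\lambda\mu}$**, which is that of [KV20a], $J\lhd I$ means $J=I$. Moreover, $W\lhd U$ means that $W=U$, or that $W=\langle\,\rangle$ and $U=\langle\xi\rangle$ for a blind type $\xi$.
- In **system $\mathcal W_{\lambda\mu}$**, the relation $\lhd$ is $\subseteq$.

Every derivation of $\mathcal S_{\lambda\mu}$ is therefore a derivation of $\mathcal W_{\lambda\mu}$. We call $A$ a **type of** $o$ if some judgment $\Gamma\vdash o:A\mid\Delta$ is derivable, and we call $o$ **typable** if it has a type.

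The **weight** $\mathrm w(\Phi)$ of a derivation counts $|K|$ for each rule $(\Rightarrow_{\mathsf e*})$ and $\mathrm{ar}(U)$ for each rule $(\#_{\mathsf i})$. The **size** $\mathrm{sz}(\Phi)$ of [KV20a] is $\mathrm w(\Phi)$ plus the number of rules $(\mathsf{ax})$, $(\Rightarrow_{\mathsf i})$ and $(\#_{\mathsf e})$ in $\Phi$.

### 3.3. Series

Take commuting indeterminates $q$, $x_U$ and $\alpha_\sigma$, for all $x,U,\alpha,\sigma$. For a symbol $s$ and a multiset $M$ of the appropriate kind, put $s^M=\prod_{e\in M}s_e$, counting multiplicities.

A **series** is a set of monomials, that is, a formal power series with Boolean coefficients. Sums, finite or infinite, are unions, and $0$ is the empty set. The product is $PQ=\{mm'\mid m\in P,\ m'\in Q\}$, and a monomial is identified with its singleton. Products distribute over all sums. Hence any map from indeterminates to series extends to a **homomorphism**, that is, a map on series preserving all sums and finite products.

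A series is **$s$-free** if no indeterminate $s_e$ occurs in it. Every series $P$ has a unique expansion

$$P=\sum_M P|_{s:M}\; s^M$$

with $s$-free **coefficients** $P|_{s:M}$.

Fix either system. We define $⟦o⟧_A$ as the set of monomials

$$q^{\mathrm w(\Phi)}\prod_x x^{\Gamma(x)}\prod_\alpha\alpha^{\Delta(\alpha)},\qquad\text{where }\Phi\text{ derives }\Gamma\vdash o:A\mid\Delta .$$

Thus $A$ is a type of $o$ iff $⟦o⟧_A\neq0$. For arguments we abbreviate

$$⟦u⟧_I=\prod_{U\in I}⟦u⟧_U,\qquad
⟦u⟧^*_I=\begin{cases}⟦u⟧_I&\text{if }I\neq[\,],\\ \sum_U⟦u⟧_U&\text{if }I=[\,],\end{cases}\qquad
\mathrm{arg}(u,F)=\prod_{(I\Rightarrow U)\in F}⟦u⟧^*_I ,$$

again counting multiplicities.

Adding assignments and weights multiplies monomials. Independent premises therefore give a product, and the possible instances of a last rule give a sum. So the typing rules read:

$$⟦x⟧_U=x_U, \tag{2}$$

$$⟦\lambda x.t⟧_{\langle I\Rightarrow U\rangle}=\sum_{J\lhd I}⟦t⟧_U|_{x:J},\qquad\qquad ⟦\mu\alpha.c⟧_U=\sum_{W\lhd U}⟦c⟧_\#|_{\alpha:W}, \tag{3}$$

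$$⟦[\alpha]t⟧_\#=\sum_U q^{\mathrm{ar}(U)}\,⟦t⟧_U\;\alpha^U, \tag{4}$$

$$⟦tu⟧_U=\sum_{\mathrm{tg}(F)=U}q^{|F|}\,⟦t⟧_F\;\mathrm{arg}(u,F). \tag{5}$$

In all other cases $⟦o⟧_A=0$. In (5), $F$ is non-empty because $U$ is. The equations also show that $⟦o⟧_A$ is $s$-free whenever $s$ is not free in $o$.

## 4. Typing Properties

We first compute, in both systems, the series of a redex and of its contractum (Section 4.1). Comparing them in one direction gives subject reduction for $\mathcal W_{\lambda\mu}$ (Section 4.2). Comparing them in the other gives subject expansion for $\mathcal S_{\lambda\mu}$ (Section 4.3).

### 4.1. Substitution and Replacement

To each meta-operation we associate a homomorphism $\theta$, which fixes all indeterminates not mentioned:

$$\begin{array}{ll}
\text{for }\{x/u\}: & \theta(x_U)=⟦u⟧_U;\\[2pt]
\text{for }\{\alpha/\!/u\}: & \theta(\alpha_{I\Rightarrow U})=⟦u⟧^*_I\;\alpha^U,\qquad\theta(\alpha_a)=0 .
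\end{array}$$

In the first case $\theta(x^J)=⟦u⟧_J$. In the second,

$$\theta(\alpha^F)=\mathrm{arg}(u,F)\;\alpha^{\mathrm{tg}(F)},\qquad\text{and}\qquad\theta(\alpha^W)=0\ \text{ if $W$ has a base type as an element.} \tag{6}$$

**Lemma 4.1 (Substitution and Replacement).** *Let $o'$ be $o\{x/u\}$ or $o\{\alpha/\!/u\}$, and let $\theta$ be the associated homomorphism. In both systems, $⟦o'⟧_A=\theta(⟦o⟧_A)$ for all $A$.*

*Proof.* By induction on $o$. We begin with the two places where the operations act.

- For $\{x/u\}$ and $o=x$, the claim is the definition of $\theta$.
- For $\{\alpha/\!/u\}$ and $o=[\alpha]t$, we have $o'=[\alpha]t'u$ with $t'=t\{\alpha/\!/u\}$. Then
$$\begin{aligned}
⟦[\alpha]t'u⟧_\#&=\sum_{F\neq\langle\,\rangle}q^{\mathrm{ar}(\mathrm{tg}(F))+|F|}\;⟦t'⟧_F\;\mathrm{arg}(u,F)\;\alpha^{\mathrm{tg}(F)}&&\text{by (4), (5)}\\
&=\sum_{F\neq\langle\,\rangle}q^{\mathrm{ar}(F)}\;\theta(⟦t⟧_F)\;\theta(\alpha^F)&&\text{by (1), the i.h., (6)}\\
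&=\theta(⟦[\alpha]t⟧_\#)&&\text{by (4), (6).}
\end{aligned}$$

In the remaining cases the operation commutes with the outer constructor of $o$. By the i.h., it suffices to check that $\theta$ commutes with the corresponding equation.

- For an application, or any other variable or command, the right-hand side of (2), (4) or (5) is built by sums and products from the series of the immediate subterms and from indeterminates fixed by $\theta$.
- For a binder, choose the bound symbol $s$ distinct from $x$ (resp. $\alpha$) and not free in $u$. Then $\theta$ fixes each $s^M$ and sends $s$-free series to $s$-free series. By uniqueness of expansions, $\theta(P)|_{s:M}=\theta(P|_{s:M})$, so $\theta$ commutes with (3). ∎

**Corollary 4.2 (Redexes).** *Fix $U$, and put $P_J=⟦t⟧_U|_{x:J}$ and $Q_W=⟦c⟧_\#|_{\alpha:W}$. In both systems,*

$$⟦(\lambda x.t)u⟧_U=\sum_I\sum_{J\lhd I}q\,P_J\,⟦u⟧^*_I,\qquad\qquad ⟦t\{x/u\}⟧_U=\sum_J P_J\,⟦u⟧_J, \tag{β}$$

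*and, for $\alpha$ not free in $u$,*

$$⟦(\mu\alpha.c)u⟧_U=\sum_{\mathrm{tg}(F)=U}\ \sum_{G\lhd F}q^{|F|}\,Q_G\,\mathrm{arg}(u,F),\qquad ⟦\mu\alpha.c\{\alpha/\!/u\}⟧_U=\sum_{\mathrm{tg}(G)\lhd U}Q_G\,\mathrm{arg}(u,G). \tag{μ}$$

*Proof.* The left-hand equations combine (5) and (3). In (μ), note that $W\lhd F$ implies $W\subseteq F$, so that $W$ consists of arrows.

For the right-hand equations, apply Lemma 4.1 to the expansions $⟦t⟧_U=\sum_J P_J\,x^J$ and $⟦c⟧_\#=\sum_W Q_W\,\alpha^W$. The first gives the claim directly. By (6), the second gives

$$⟦c\{\alpha/\!/u\}⟧_\#=\sum_G Q_G\,\mathrm{arg}(u,G)\;\alpha^{\mathrm{tg}(G)}.$$

Each $Q_G\,\mathrm{arg}(u,G)$ is $\alpha$-free, so (3) concludes. ∎

### 4.2. Forward Properties

Write $P\succeq Q$ if every monomial of $P$ is a multiple of some monomial of $Q$. This preorder is compatible with products, and $PR\succeq P$ always holds. To prove $\sum_iP_i\succeq\sum_jQ_j$, it suffices to find, for each $i$, some $j$ with $P_i\succeq Q_j$.

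**Property 4.3 (Weighted Subject Reduction for $\mathcal W_{\lambda\mu}$).** *In $\mathcal W_{\lambda\mu}$, if $o\to o'$ then $⟦o⟧_A\succeq q\,⟦o'⟧_A$ for all $A$.*

*Proof.* By induction on the context of the step.

- *β-step at the root.* If $J\subseteq I$, then $⟦u⟧^*_I\succeq⟦u⟧_I\succeq⟦u⟧_J$, where we use $⟦u⟧_{[\,]}=1$. We conclude by (β).

- *μ-step at the root.* If $G\subseteq F$ and $\mathrm{tg}(F)=U$, then $\mathrm{tg}(G)\subseteq U$, $|F|\ge1$ and $\mathrm{arg}(u,F)\succeq\mathrm{arg}(u,G)$. We conclude by (μ).

- *The object is $[\alpha]v$, $vu$ or $tv$, and the step is $v\to v'$.* Unfold the abbreviations in (4) or (5) and distribute, to obtain a sum of products. Each product has $n\geq1$ factors of the form $⟦v⟧_V$ coming from this occurrence of $v$. For $tv$, this holds because $F$ is non-empty and each $⟦v⟧^*_I$ contributes at least one factor. By the i.h., the product is $\succeq q^nR\succeq qR$, where $R$ is the corresponding product for $o'$.

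- *The object binds $s$ in a body $b$, and the step is $b\to b'$.* Let $m\in⟦o⟧_A$. By (3), there are $M$ and $B$ such that
$$⟦o⟧_A=\sum_{N\subseteq M}⟦b⟧_B|_{s:N},\qquad ⟦o'⟧_A=\sum_{N\subseteq M}⟦b'⟧_B|_{s:N}.$$
So $m$ is $s$-free and $m\,s^N\in⟦b⟧_B$ for some $N\subseteq M$. By the i.h., $m\,s^N$ is a multiple of some $q\,m's^{N'}$, with $m'$ $s$-free and $m's^{N'}\in⟦b'⟧_B$. Then $qm'$ divides $m$. Also $N'\subseteq N\subseteq M$, whence $m'\in⟦o'⟧_A$. ∎

### 4.3. Backward Properties

In this direction we only need to know which series are non-zero. A sum is non-zero iff some summand is, and a product is non-zero iff all its factors are.

**Property 4.4 (Subject Expansion for $\mathcal S_{\lambda\mu}$).** *In $\mathcal S_{\lambda\mu}$, let $r\mapsto r'$, and suppose that the argument $u$ of $r$ is typable. Then every type of $r'v_1\dots v_n$ is a type of $r\,v_1\dots v_n$.*

*Proof.* By (5), if every type of $t'$ is a type of $t$, then every type of $t'v$ is a type of $tv$. We may therefore assume $n=0$. Let $⟦r'⟧_U\neq0$. Since $u$ is typable, $⟦u⟧^*_{[\,]}\ne0$.

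- In (β), some $P_J\,⟦u⟧_J$ is non-zero. Then so is $q\,P_J\,⟦u⟧^*_J$, which is a summand of $⟦r⟧_U$.
- In (μ), some $Q_G\,\mathrm{arg}(u,G)$ with $\mathrm{tg}(G)\lhd U$ is non-zero. If $G$ is non-empty, then $\mathrm{tg}(G)=U$, and we put $F=G$. Otherwise $U=\langle\xi\rangle$ with $\xi$ blind, and we put $F=\langle[\,]\Rightarrow\langle\xi\rangle\rangle$, whose element is again blind. Either way $G\lhd F$, $\mathrm{tg}(F)=U$ and $\mathrm{arg}(u,F)\ne0$, so $⟦r⟧_U$ has a non-zero summand. ∎

## 5. Strongly Normalizing λμ-Objects

### 5.1. Characterization and Bound

Each of the two preceding properties gives one half of the theorem.

**Lemma 5.1.** *If $\Phi$ types $o$ in $\mathcal S_{\lambda\mu}$, then every reduction sequence starting at $o$ has at most $\mathrm w(\Phi)$ steps.*

*Proof.* Regard $\Phi$ as a derivation of $\mathcal W_{\lambda\mu}$, and let $m\in⟦o⟧_A$ be its monomial. If $o$ reduces to $o'$ in $n$ steps, Property 4.3 gives $⟦o⟧_A\succeq q^n⟦o'⟧_A$. Hence $q^n$ divides $m$, that is, $n\le\mathrm w(\Phi)$. ∎

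**Lemma 5.2.** *Every $o\in\mathcal{SN}$ is typable in $\mathcal S_{\lambda\mu}$.*

*Proof.* By lexicographic induction on $\eta(o)$ and the number of constructors of $o$. The i.h. applies to all proper subobjects and all one-step reducts of $o$, so these are typable.

- If $o$ is $\lambda x.t$, $[\alpha]t$ or $\mu\alpha.c$, apply the corresponding rule to a derivation for the body. In $(\Rightarrow_{\mathsf i})$ take $I=\Gamma(x)$. In $(\#_{\mathsf e})$ take $U=\Delta(\alpha)$, or $U=\langle a\rangle$ if $\Delta(\alpha)$ is empty.
- If $o=x\,v_1\dots v_n$ with $n\ge0$, give $x$ the type $\langle\xi_n\rangle$, where $\xi_0=a$ and $\xi_{i+1}=[\,]\Rightarrow\langle\xi_i\rangle$. Each application only requires some type for $v_i$, so $o$ has type $\langle a\rangle$.
- Otherwise $o=r\,v_1\dots v_n$ with $r\mapsto r'$. The argument of $r$ is a proper subobject of $o$, and $r'v_1\dots v_n$ is a reduct of $o$. Property 4.4 concludes. ∎

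Together, the two lemmas prove the theorem of Kesner and Vial.

**Theorem 5.3.** *An object $o$ of the λμ-calculus is typable in $\mathcal S_{\lambda\mu}$ if and only if it is strongly normalizing. Every derivation $\Phi$ typing $o$ in $\mathcal S_{\lambda\mu}$ satisfies*

$$\eta(o)\le\mathrm w(\Phi)\le\mathrm{sz}(\Phi).$$

### 5.2. Discussion

**The auxiliary system.** Property 4.3 fails in $\mathcal S_{\lambda\mu}$. The term $\lambda y.(\lambda x.z)y$ has type $\langle[V]\Rightarrow U\rangle$ there, while its reduct $\lambda y.z$ does not. System $\mathcal W_{\lambda\mu}$ repairs this by weakening at the binders. Weakening at the axioms would break the identity of Lemma 4.1, since $⟦y⟧_U$ would then mention $x$ although $y\{x/z\}=y$.

**Non-empty unions.** The grammar displayed in [KV20a] does not itself forbid empty unions inside types. Their exclusion is the reading required by §4.3 of that paper, and by its lemma that terms only receive non-empty unions. The theorem needs this reading for targets of arrows. Indeed, from $x:\langle[\,]\Rightarrow\langle\,\rangle\rangle$ one would derive $xy:\langle\,\rangle$, and then $xyt:\langle\,\rangle$ for every term $t$, even a divergent one. Allowing $\langle\,\rangle$ as an element of an intersection is harmless: the proof above is unchanged, with $⟦u⟧_{\langle\,\rangle}=0$.

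## 6. Conclusion

Once the typing rules are written as equations between series, the characterization of strong normalization and its bound follow from three short inductions: Lemma 4.1, Property 4.3 and Lemma 5.2. The proof needs no decomposition lemma for derivations, no reverse substitution or replacement lemma, and no maximality lemma. It never rearranges a reduction sequence, and it never asks whether the bound symbol of a redex occurs in its body.

We have not treated the companion results of [KV20a] on head normalization and on the small-step calculus $\lambda\mu_{\mathtt s}$. It would be interesting to know whether series also shorten the proofs of the exact bounds of [KV20b].
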